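# A non-Hilbertian tangent from sin(1/r)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lučić, Pasqualetto and Rajala constructed an infinitesimally Hilbertian, rectifiable, Ahlfors regular PI space that is Riemannian away from one point and has a tangent there that is not infinitesimally Hilbertian. We show that the metric $(2+\sin(1/|z|))^2\,|dz|^2$ on the plane has all these properties. The proof uses two elementary inequalities and does not compute the tangent.

## 1. Known results and what is new

Lučić, Pasqualetto and Rajala [LPR] showed that infinitesimal Hilbertianity does not pass to tangents. Their main construction proves the following.

**Theorem A** ([LPR, Theorem 1.2]). *There is an infinitesimally Hilbertian, rectifiable, Ahlfors regular PI space $(X,d,m)$ with a tangent, at some point $\bar x$, that is not infinitesimally Hilbertian. One can also require $(X\setminus\{\bar x\},d,m)$ to be a Riemannian manifold.*

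They also prove an easier companion result, without the Poincaré inequality.

**Theorem B** ([LPR, Theorem 1.1]). *There is an infinitesimally Hilbertian, rectifiable, Ahlfors regular space whose tangent at almost every point is unique and not infinitesimally Hilbertian.*

The only earlier proof of Theorem A that I know is the original one. It subdivides a Whitney decomposition of $\mathbb R^2\setminus\{0\}$ and puts a bump function on each small square. The bumps are chosen scale by scale, through a uniform convergence argument, to approximate a discontinuous weight. Two-sided distance estimates then identify the blow-up distance as the $\ell^1$ distance. Hilbertianity of the space is deduced from metric differentials and results on tangent modules [IPS]. Non-Hilbertianity of the tangent is quoted from [LP].

We replace this construction by one formula. Identify $\mathbb R^2$ with $\mathbb C$, write $\lambda$ for Lebesgue measure, and set
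$$
\rho(t)=2+\sin\frac1t,\qquad g=\rho(|z|)^2\,|dz|^2\quad\text{on }\mathbb R^2\setminus\{0\}.
$$
Let $d$ be the Riemannian distance of $g$, and let $m=\rho(|z|)^2\lambda$ be its volume measure. We have $1\le\rho\le3$, and a path can avoid the origin at arbitrarily small extra cost. Hence
$$
|p-q|\le d(p,q)\le 3|p-q|. \tag{1}
$$
So $d$ extends by continuity to a complete distance on $\mathbb R^2$, still satisfying (1).

**Theorem 1.** *The space $(\mathbb R^2,d,m)$ is an infinitesimally Hilbertian, rectifiable, 2-Ahlfors regular PI space. It has tangents at $0$, and none of them is infinitesimally Hilbertian.*

The complement of $0$ is Riemannian by definition, so Theorem 1 contains all of Theorem A. In addition, the metric is explicit, real-analytic away from $0$, and rotationally symmetric.

The example and its proof are the new contribution. After blow-up, motion along circles about the origin costs only its Euclidean length, while every change of radius costs an extra amount at least equal to that change. These two facts already violate the parallelogram law. No decomposition, smoothing or choice of parameters is needed. The tools are textbook ones: Rademacher's theorem, Arzelà–Ascoli, weak compactness, and basic properties of $W^{1,2}(\mathbb R^2)$.

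Section 5 gives a direct proof of Theorem B, using the same example as [LPR].

**Credit.** The use of a conformal factor on the punctured plane comes from [LPR]. That oscillating Riemannian metrics can have Finsler limits is classical in homogenisation [AB, BBF]. Allen and Sormani [AS] obtain such a limit from warped products with increasingly dense short circles, and this is the mechanism used here. Ryborz [R] studies layered discontinuous metrics, and constructs discontinuous Riemannian metrics that are themselves not infinitesimally Hilbertian. Lemma 2 below is a special case of known theory [C, G, IPS]. We prove it directly, by the standard device of oscillating test functions.

## 2. Definitions

We use the definitions of [LPR]. A metric measure space $(X,d,m)$ is complete and separable, and $m$ is a Borel measure that is finite on bounded sets.

The slope of a Lipschitz function is
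$$
\operatorname{lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
$$
with value $0$ at isolated points. For $f\in L^2(m)$ put
$$
\operatorname{Ch}(f)=\inf\ \liminf_{n\to\infty}\int(\operatorname{lip}f_n)^2\,dm,
$$
where the infimum is over sequences of boundedly supported Lipschitz functions with $f_n\to f$ in $L^2(m)$. The Sobolev space is $H^{1,2}=\{\operatorname{Ch}<\infty\}$, with squared norm $\|f\|_{L^2}^2+\operatorname{Ch}(f)$. The space $X$ is *infinitesimally Hilbertian* if $H^{1,2}$ is a Hilbert space, that is, if $\operatorname{Ch}$ satisfies the parallelogram law on $H^{1,2}$.

The space is:

- *2-Ahlfors regular* if $m(B_r(x))$ is uniformly comparable to $r^2$ for $x\in X$ and $0<r<\operatorname{diam}X$;
- *PI* if it is doubling and supports a weak $(1,2)$-Poincaré inequality;
- *rectifiable* if it is covered, up to a null set, by countably many Borel sets $U_i$, each biLipschitz to a subset of some $\mathbb R^{n_i}$, with $m|_{U_i}\ll\mathcal H^{n_i}$.

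Pointed spaces $(X_k,d_k,m_k,x_k)$ converge to $(Y,\delta,\mu,y)$ in the pointed measured Gromov–Hausdorff (pmGH) sense if, for every $\varepsilon\in(0,1)$ and almost every $R>1$, there are Borel maps $\psi_k\colon B_R(x_k)\to Y$, defined for large $k$, such that:

1. $\psi_k(x_k)=y$;
2. $\psi_k$ changes distances by at most $\varepsilon$;
3. the $\varepsilon$-neighbourhood of the image of $\psi_k$ contains $B_{R-\varepsilon}(y)$;
4. $(\psi_k)_\#(m_k|_{B_R(x_k)})$ converges weakly to $\mu|_{B_R(y)}$.

A *tangent* at $x$ is a pmGH limit of the spaces $(X,d/r_k,m/m(B_{r_k}(x)),x)$ for some $r_k\downarrow0$. It is standard that if a sequence has a proper pmGH limit, then its limit is unique up to a pointed measure-preserving isometry.

## 3. BiLipschitz planes

Call $(\mathbb R^2,\delta,\mu)$ a *biLipschitz plane* if, for some $L\ge1$,
$$
L^{-1}|p-q|\le\delta(p,q)\le L|p-q|,\qquad L^{-1}\lambda\le\mu\le L\lambda .
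$$
Let $N_z(\xi)$ be the slope at $z$ of the linear function $q\mapsto\xi\cdot q$:
$$
N_z(\xi)=\limsup_{q\to z}\frac{|\xi\cdot(q-z)|}{\delta(z,q)}.
$$
This is Borel in $z$, and subadditive and absolutely homogeneous in $\xi$. It lies between $L^{-1}|\xi|$ and $L|\xi|$, so each $N_z$ is a norm. A remainder $o(|q-z|)$ does not affect the slope at $z$. Rademacher's theorem therefore gives, for every Lipschitz $f$,
$$
\operatorname{lip}f(z)=N_z(\nabla f(z))\quad\text{for a.e. }z. \tag{2}
$$

**Lemma 2.** *A biLipschitz plane is rectifiable, 2-Ahlfors regular and PI. It is infinitesimally Hilbertian if and only if $N_z$ satisfies the parallelogram law for almost every $z$.*

*Proof.* The identity is a global chart, and $\mu$ is comparable to $\mathcal H^2_\delta$, so the space is rectifiable. Ahlfors regularity, and hence doubling, is immediate.

For the Poincaré inequality, let $B=B^\delta_r(z)$ and $B'=B^\delta_{L^2r}(z)$, and let $D$ be the Euclidean disc of radius $Lr$ about $z$. Then $B\subset D\subset B'$, and all three sets have measure comparable to $r^2$. For Lipschitz $f$, let $f_B$ be its $\mu$-mean on $B$ and let $c$ be its $\lambda$-mean on $D$. The Euclidean Poincaré inequality and (2) give
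$$
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu
\le\frac{2L}{\mu(B)}\int_D|f-c|\,d\lambda
\le C(L)\,r\left(\frac1{\mu(B')}\int_{B'}(\operatorname{lip}f)^2\,d\mu\right)^{1/2}.
$$

Next we identify $\operatorname{Ch}$. On the usual space $W^{1,2}(\mathbb R^2)$, put
$$
E(f)=\int N_z(\nabla f)^2\,d\mu .
$$
This functional is comparable to $\int|\nabla f|^2\,d\lambda$. It is convex and continuous, hence weakly lower semicontinuous. So if $f_n\to f$ in $L^2$ with $E(f_n)$ bounded, then $f\in W^{1,2}$ and $E(f)\le\liminf E(f_n)$. Conversely, every $f\in W^{1,2}$ is a $W^{1,2}$-limit of functions $f_n\in C_c^\infty$, and then $E(f_n)\to E(f)$. By (2), it follows that $H^{1,2}=W^{1,2}$ and $\operatorname{Ch}=E$.

Put
$$
P_z(\xi,\eta)=N_z(\xi+\eta)^2+N_z(\xi-\eta)^2-2N_z(\xi)^2-2N_z(\eta)^2 .
$$
Infinitesimal Hilbertianity now means that
$$
\int P_z(\nabla f,\nabla h)\,d\mu=0\quad\text{for all }f,h\in W^{1,2}. \tag{3}
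$$
This certainly holds if $P_z\equiv0$ for almost every $z$.

Conversely, assume (3). Fix nonzero vectors $\xi,\eta$ and a compactly supported Lipschitz function $\varphi$. Set
$$
f_k(z)=\frac{\varphi(z)}k\operatorname{dist}(k\,\xi\cdot z,\mathbb Z),\qquad
h_k(z)=\frac{\varphi(z)}k\operatorname{dist}(k\,\eta\cdot z,\mathbb Z).
$$
Almost everywhere, $\nabla f_k=\pm\varphi\xi+O(1/k)$ and $\nabla h_k=\pm\varphi\eta+O(1/k)$. The errors are uniform and vanish off the support of $\varphi$. For all four choices of signs, $P_z(\pm\varphi\xi,\pm\varphi\eta)=\varphi^2P_z(\xi,\eta)$. Letting $k\to\infty$ in (3) gives
$$
\int\varphi^2P_z(\xi,\eta)\,d\mu=0 .
$$
Since $\varphi$ is arbitrary, $P_z(\xi,\eta)=0$ for almost every $z$. Applying this to rational $\xi,\eta$ and using continuity of $P_z$, we get $P_z\equiv0$ for almost every $z$. ∎

## 4. Proof of Theorem 1

**Step 1: the space.** By (1) and $\lambda\le m\le9\lambda$, the space $(\mathbb R^2,d,m)$ is a biLipschitz plane. For $z\ne0$, continuity of $g$ at $z$ gives $d(z,q)/|q-z|\to\rho(|z|)$ as $q\to z$. So its norms are $N_z(\xi)=|\xi|/\rho(|z|)$, which satisfy the parallelogram law. Lemma 2 gives the first sentence of Theorem 1.

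**Step 2: its tangents are biLipschitz planes.** The map $z\mapsto z/r$ identifies the space rescaled at $0$ by the factor $1/r$ with $(\mathbb R^2,d_r,w_r\lambda,0)$, where
$$
d_r(p,q)=\frac{d(rp,rq)}r,\qquad w_r(z)=\frac{r^2\rho(r|z|)^2}{m(B_r^d(0))}.
$$
Each $d_r$ satisfies (1), so it is 3-Lipschitz in each variable. By Ahlfors regularity, $w_r$ lies between two positive constants independent of $r$.

Let $r_k\downarrow0$ be arbitrary. By Arzelà–Ascoli and weak\* compactness, after passing to a subsequence we have
$$
d_{r_k}\to\delta\ \text{ locally uniformly},\qquad w_{r_k}\to w\ \text{ weakly* in }L^\infty .
$$
The bounds pass to the limit, so $Y=(\mathbb R^2,\delta,w\lambda)$ is a biLipschitz plane.

The inclusion maps show that $(Y,0)$ is the pmGH limit of this subsequence. Conditions 1–3 follow from locally uniform convergence and (1). For all but countably many $R$, the sphere $\{\delta(0,\cdot)=R\}$ is $\lambda$-null. For such $R$, the indicators of $B_R^{d_{r_k}}(0)$ converge in $L^1$ to the indicator of $B_R^\delta(0)$. Together with the weak\* convergence of the uniformly bounded densities, this gives condition 4.

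Thus tangents at $0$ exist and, by uniqueness of limits, each of them is isomorphic to such a $Y$.

**Step 3: two inequalities.** We claim that
$$
\delta(p,q)\ \ge\ |p-q|+\big||p|-|q|\big|\qquad(p,q\in\mathbb R^2), \tag{4}
$$
$$
\delta(z,e^{i\theta}z)\ \le\ |\theta|\,|z|\qquad(z\ne0,\ \theta\in\mathbb R). \tag{5}
$$

For (4), let $A(t)=\int_0^t(1+\sin(1/u))\,du$, so that $\rho=1+A'$ and $A'\ge0$. The $g$-length of any curve $\gamma$ from $p$ to $q$ in $\mathbb R^2\setminus\{0\}$ is
$$
\int|\dot\gamma|+\int A'(|\gamma|)\,|\dot\gamma|\ \ge\ |p-q|+\big|A(|p|)-A(|q|)\big| .
$$
Hence, for all $p,q$,
$$
d_r(p,q)\ge|p-q|+\frac{|A(r|p|)-A(r|q|)|}{r}.
$$
The identity $\sin(1/u)=(u^2\cos(1/u))'-2u\cos(1/u)$ gives $|A(t)-t|\le2t^2$. Letting $r=r_k\to0$ proves (4).

For (5), note that $\rho(s_n)=1$ at the radii $s_n=1/(2\pi n-\pi/2)$. These decrease to $0$, and $s_{n+1}/s_n\to1$. So we can choose points $z_k\to z$ on the ray through $z$ such that each $r_k|z_k|$ is one of the $s_n$. Travelling along the circle of that radius gives
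$$
d_{r_k}(z_k,e^{i\theta}z_k)\le|\theta|\,|z_k| .
$$
Letting $k\to\infty$ proves (5).

**Step 4: the parallelogram law fails.** Now let $N_z$ denote the norms of $Y$. Fix $z\ne0$, and let $\nu=z/|z|$ and $\tau=i\nu$ be the radial and angular unit vectors.

Since $\tau\cdot(e^{i\theta}z-z)=|z|\sin\theta$, letting $\theta\to0$ in (5) gives
$$
N_z(\tau)\ge1 .
$$
As $q\to z$, we have $\nu\cdot(q-z)=|q|-|z|+o(|q-z|)$. So (4) gives
$$
|(\tau\pm\nu)\cdot(q-z)|\le|q-z|+\big||q|-|z|\big|+o(|q-z|)\le(1+o(1))\,\delta(z,q),
$$
that is,
$$
N_z(\tau\pm\nu)\le1 .
$$
Since $N_z(\nu)>0$, we conclude that
$$
N_z(\tau+\nu)^2+N_z(\tau-\nu)^2\ \le\ 2\ <\ 2N_z(\tau)^2+2N_z(\nu)^2 .
$$
The parallelogram law thus fails at every $z\ne0$. By Lemma 2, $Y$ is not infinitesimally Hilbertian. This proves Theorem 1, and with it Theorem A. ∎

## 5. Proof of Theorem B

As in [LPR], we use the square of a Cantor set of positive measure. Start from $[0,1]$. At stage $n\ge1$, remove the open middle interval of length $4^{-n}$ from each remaining interval. The resulting set $C$ has measure $1/2$. Each of the $2^n$ intervals left at stage $n$ has length at most $2^{-n}$ and meets $C$ in measure $2^{-n-1}$.

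Give $X=C\times C$ the $\ell^1$ distance and the measure $m=\lambda|_X$.

*Regularity.* The inclusion in $\mathbb R^2$ is a chart, so $X$ is rectifiable. For $x\in C$ and $0<t\le1$, choose $n$ with $2^{-n}<t\le2^{-n+1}$. Then $(x-t,x+t)$ contains a stage-$n$ interval, so it meets $C$ in measure at least $t/4$. Taking $t=r/2$ in each coordinate gives
$$
r^2/64\le m(B_r(a))\le2r^2\qquad(a\in X,\ 0<r\le2=\operatorname{diam}X).
$$

*Hilbertianity.* Consider the functions on $X$ that, for some $n$, are constant on each product of two stage-$n$ intervals. They are Lipschitz, have slope zero, and are dense in $L^2(m)$. So $\operatorname{Ch}\equiv0$, and $H^{1,2}=L^2(m)$ is a Hilbert space.

*Tangents.* Almost every $a\in X$ is a Lebesgue density point of $X$. Fix such a point and put $X_r=(X-a)/r$. Then $\mathbf 1_{X_r}\to1$ in $L^1_{\rm loc}$ as $r\to0$. It follows that $m(B_r(a))/r^2\to2$. It also follows that, for each $\varepsilon>0$, any given bounded set lies in the $\varepsilon$-neighbourhood of $X_r$ once $r$ is small.

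The isometric inclusions of $X_r$ in the $\ell^1$ plane therefore satisfy conditions 1–4 along every sequence $r_k\downarrow0$, with limit $(\mathbb R^2,\|\cdot\|_1,\lambda/2,0)$. So this is the unique tangent at $a$.

This tangent is a biLipschitz plane with $N_z=\|\cdot\|_\infty$, which violates the parallelogram law on the two coordinate vectors. By Lemma 2, it is not infinitesimally Hilbertian. ∎
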